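# Three dimensional imaging with two hadrons: the collinear expansion to all twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out the collinear expansion to all twists for semi-inclusive DIS with a detected hadron, the Drell-Yan process and $e^+e^-\to h_1h_2X$. The results hold at leading order in pQCD, for any hadron spin and finite $N_c$. Every hard part is given by two closed formulae. One is manifestly regular in the parton transverse momenta, and the other is built from on-shell form factors. We determine the gauge links, poles and color structure at every twist. For gluons of equal helicity, all twists and all multiplicities are summed into the inverse of one Toeplitz matrix. Loop corrections and soft factors are not treated.

PACS numbers: 12.38.Bx, 12.39.St, 13.60.-r, 13.66.Bc, 13.87.Fh

## 1. Introduction

Transverse momentum dependent distributions and fragmentation functions (TMDs) are measured in reactions with two hadrons: semi-inclusive DIS (SIDIS), Drell-Yan and $e^+e^-\to h_1h_2X$. Many of the data lie at moderate $Q$, where powers of $k_\perp/Q$ matter. The overview [1] stressed that the collinear expansion, which generates such corrections systematically, had been established only for one hadron. The main developments are the following.

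- In 1982–91, the expansion was formulated for collinear distributions [2,3].
- In 1996–97, two-hadron reactions were calculated at twist 3 [4].
- From 2007 on, the expansion was applied to $eN\to e+\text{jet}+X$, through twist 4 [5].
- In 2017, Balitsky and Tarasov obtained power corrections from a classical field with two sources [6]. This led to the unpolarized $1/Q^2$ terms at leading order in $1/N_c$ [7].
- In 2021–23, twist 3 was developed beyond tree level with background fields and effective theory [8,9]. Some $1/Q^2$ operators had been matched earlier [10].
- In 2023–25, the terms that involve only twist-2 TMDs were summed to all powers [11].

Complete two-hadron results thus stop at twist 3. The methods of [6,8] generate an expansion order by order, and we adopt their two-background idea. They do not give its general term. Here we obtain:

- closed formulae for all hard parts at all twists, Eqs. (10) and (13);
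- the structure of the hadronic tensor at every twist, Eq. (11) and (I)–(V);
- explicit all-twist expressions for all three-parton terms, Eqs. (15) and (16), and for a quark line joining the two hadrons with any number of equal-helicity gluons, Eqs. (20) and (21).

Everything is at leading order (LO), as defined in Sec. 2. Whether factorization survives loop corrections is open already at twist 4 [12], and we do not settle it.

## 2. Tree Graphs with Two Collinear Sectors

We use $v^\pm=(v^0\pm v^3)/\sqrt2$, so that $\partial^\pm=\partial/\partial x^\mp$. The coupling is absorbed in the gluon field, $\pi^\mu=iD^\mu=i\partial^\mu+A^\mu$. The field equations are

$$(\not\!\pi-m)\psi=0,\qquad D^\mu F_{\mu\nu}+g^2j_\nu=0,\qquad j_\nu=t^a\,\bar\psi\gamma_\nu t^a\psi .\tag{1}$$

With $J^\mu=\bar\psi\gamma^\mu\psi$ and flavor charges implicit, the hadronic tensor is, up to normalization,

$$W^{\mu\nu}=\sum_X\int d^4x\,e^{i\sigma q\cdot x}\langle{\rm in}|J^\mu(x)|{\rm out},X\rangle\langle{\rm out},X|J^\nu(0)|{\rm in}\rangle .\tag{2}$$

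Here $\sigma=-1$ for Drell-Yan and $\sigma=+1$ otherwise.

Partons in sector 1 (the nucleon in SIDIS) have $(p^+,p^-,p_\perp)\sim Q(1,\lambda^2,\lambda)$. Those in sector 2, marked by a prime, have $p'\sim Q(\lambda^2,1,\lambda)$. All momenta flow into the current. The masses and $q_\perp$ are of order $\lambda Q$.

As in the one-hadron case, LO means the following.

- On each side of the cut, the hard part is a tree graph with any number of collinear legs.
- The legs of each sector are fields in a matrix element of the corresponding hadron, and they obey Eq. (1).
- The order of fields within one current is immaterial, since a commutator closes a loop.

The hard parts do not depend on the states, so they can be found from tree graphs with external partons. These graphs are generated by classical solutions [13]. Take finitely many on-shell partons with generic momenta and amplitudes $a_i$, where $a_i^2=0$ and quark amplitudes anticommute. The solution of Eq. (1) that starts with $\sum_i a_ie^{-ip_i\cdot x}$ is a finite sum of terms proportional to

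$$e^{-ip_S\cdot x}\prod_{i\in S}a_i,\qquad p_S=\sum_{i\in S}p_i .$$

The coefficients of these terms in $J^\mu$ are the tree form factors. We call this a *parton solution*.

A term is *pure* if $S$ lies in one sector, and *mixed* otherwise. The pure terms form two separate solutions, $\Psi=(A,\psi,\bar\psi)$ and $\Psi'$. A mixed momentum is hard:

$$p_S^2=2P^+P'^-+O(\lambda^2Q^2),$$

where $P^+$ and $P'^-$ are partial sums of the large components. The prescription at $P^+P'^-=0$ depends on the reaction.

- **SIDIS.** Fragmenting partons are all outgoing [14], so $P'^-<0$. The Feynman denominator is then $2P'^-(P^+-i0)$.
- **$e^+e^-$ annihilation.** Both sums are negative, and there is no pole inside the physical region.
- **Drell-Yan.** The sum over final states is complete, so Eq. (2) is an expectation value in the initial state. Expressing the fields through in-fields gives retarded propagators [6], with denominator $2(P^++i0)(P'^-+i0)$.

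All three prescriptions are implemented by the shifts

$$p_i^+\to p_i^+-i\sigma\epsilon_i,\qquad p_j'^-\to p_j'^--i\sigma\epsilon_j',\qquad \epsilon_i,\epsilon'_j\to0^+ .\tag{3}$$

We keep the $\epsilon$'s finite during the algebra. Then no partial sum vanishes, and the fields of sector 1 decay as $x^-\to\sigma\infty$.

## 3. TMDs Defined via Multi-Parton Correlators

We describe sector 1; sector 2 follows from $+\leftrightarrow-$. The gauge link [15] and the good fields $\phi=(\xi,\bar\xi,A_\perp)$ are

$$\mathcal L(x)=P\exp\Big[i\int_{\sigma\infty}^{x^-}\!dy^-A^+\Big],\qquad \xi=\tfrac12\gamma^-\gamma^+\mathcal L^{-1}\psi,\qquad A_\perp^k=\frac1{\partial^+}\big(\mathcal L^{-1}F^{+k}\mathcal L\big).\tag{4}$$

They are gauge invariant and equal the corresponding fields in the gauge $A^+=0$. In that gauge, Eq. (1) splits into constraints [16],

$$\psi=\xi+\frac1{i\partial^+}(\not\!\pi_\perp+m)\frac{\gamma^+}2\xi,\qquad A^-=\frac1{(\partial^+)^2}\big(g^2j^+-D_k\partial^+A^k\big),\tag{5}$$

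and evolution equations,

$$\begin{aligned}i\partial^-\xi&=-A^-\xi-\tfrac12(\not\!\pi_\perp+m)\frac1{i\partial^+}(\not\!\pi_\perp-m)\xi,\\ 2\partial^+\partial^-A^k&=i[A^-,\partial^+A^k]+\partial^+D^kA^--D_lF^{lk}-g^2j^k .\end{aligned}\tag{6}$$

Here $k,l$ are transverse indices.

Assign *weight* 1 to each good field, to $\partial_\perp$ and to $m$, and weight 0 to $\partial^+$. The weight is dimension minus light-cone spin, so it counts the powers of the hadronic scale in a matrix element. By Eq. (6), $\partial^-$ raises the weight by 2.

Let $\phi(p)$ be the Fourier components in $x^-$ and $x_\perp$ on the plane $x^+=0$. Equation (6) has the form

$$i\partial^-\phi(p)=E(p)\phi(p)+V[\phi](p),\qquad E(p)=\frac{\vec p_\perp^{\,2}+m^2}{2p^+},$$

with $m=0$ for gluons. The function $V$ is quadratic plus cubic in $\phi$. Its vertices are polynomial in the transverse momenta. We write $\hat E$ for $i\partial^-$ acting in this way on polynomials in $\phi$.

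A *history* $\gamma$ is a sequence of monomials $O_0\to O_1\to\dots\to O_k$, in which each step replaces one field by one term of $V$. Let $v_\gamma$ be the product of the vertices, and let $E_j$ be the sum of the on-shell energies in $O_j$. Integration over new momenta is understood. Expanding $(z-\hat E)^{-1}$ in powers of $V$ gives the standard formula

$$f(\hat E)\,O_0=\sum_\gamma f[E_0,\dots,E_k]\,v_\gamma\,O_k,\qquad f[E_0,\dots,E_k]=\oint\frac{dz}{2\pi i}\frac{f(z)}{\prod_{j=0}^k(z-E_j)} .\tag{7}$$

If $f$ is analytic near zero, this divided difference is analytic for small $E_j$, also when some of them coincide. Each step adds a field, so finitely many histories lead to a given monomial.

The TMD correlators of monomials $O$ and $\bar O$ are

$$\Phi_{\bar OO}=\langle N|\bar O^\dagger O|N\rangle\qquad\text{or}\qquad\Phi_{\bar OO}=\sum_X\langle0|\bar O^\dagger|h,X\rangle\langle h,X|O|0\rangle,\tag{8}$$

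for an incoming or outgoing hadron of any spin. Each contains a $\delta$-function that equates the total momenta on the two sides of the cut.

## 4. The Collinear Expansion with Two Hadrons

The derivation has four steps.

**(1) Sum the mixed lines.** Write the total field as $\Psi+\Psi'$ plus mixed terms, $C_\nu$ for the gluon and $\kappa,\bar\kappa$ for the quark. Define the nonlinear terms $N_\nu$ by

$$D^\mu F_{\mu\nu}+g^2j_\nu=\Box A_\nu-\partial_\nu\partial\!\cdot\!A+N_\nu .$$

Determine the mixed terms from

$$\Box C_\nu=-(N_\nu)_{\rm mixed},\qquad (i\!\not\!\partial-m)\kappa=-(\not\!\!A\psi)_{\rm mixed},\tag{9}$$

and the conjugate equation, with the total fields on the right. This is a recursion in the number of partons. Inserted in $J^\mu$, its solution gives the Feynman-gauge tree graphs whose legs are $\Psi,\Psi'$ and whose internal lines are all mixed. We call them *hard graphs*.

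The total field solves Eq. (1). The Dirac equations hold by construction, and the left side of the gluon equation equals $-\partial_\nu\partial\!\cdot\!C$. Its covariant divergence vanishes by the Dirac equations, so

$$\Box\,\partial\!\cdot\!C=i[A^\nu,\partial_\nu\partial\!\cdot\!C].$$

The operator $\Box$ is invertible on mixed terms. Induction on the number of partons therefore gives $\partial\!\cdot\!C=0$.

Conversely, take any solution with the same pure terms. Since $\Box$ is invertible, a gauge transformation of the form $1+(\text{mixed})$ brings it to $\partial\!\cdot\!C=0$, order by order. It then obeys Eq. (9). The solution is thus unique up to gauge, and the current is a functional $J[\Psi,\Psi']$.

**(2) Remove the longitudinal gluons.** Let $\Omega$ and $\Omega'$ be gauge transformations built from the amplitudes of sectors 1 and 2, respectively. Apply $\Omega\Omega'$ to the total field. The current is unchanged, and the pure terms become $\Psi^\Omega$ and $\Psi'^{\Omega'}$. By step (1),

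$$J[\Psi^\Omega,\Psi'^{\Omega'}]=J[\Psi,\Psi'] .$$

Choose $\Omega=\mathcal L^{-1}$ and $\Omega'=\mathcal L'^{-1}$, whose directions are fixed by Eq. (3). We may then use $A^+=0$ and $A'^-=0$ on all legs at once. This argument replaces the Ward identities of the one-hadron expansion.

**(3) Eliminate the small components.** A hard graph $h^\mu(p;p')$ is a product of polynomial vertices and mixed propagators. It is therefore analytic where all $p_i^-$, $p_j'^+$, transverse momenta and masses vanish. By Eq. (5), each leg is a polynomial in good fields. The variable $p_i^-$ is $i\partial^-$ acting on leg $i$, so it can be replaced by $\hat E_i$.

**(4) Collect equal monomials.** Let $K$ be the total momentum entering the current. Let $J^\mu[f]$ be the mixed part of the current at $x=0$, with a factor $f(K)$ inserted. Thus $J^\mu(x)=J^\mu[e^{-iK\cdot x}]$. Pure terms are dropped because they cannot absorb both $q^+$ and $q^-$. Steps (1)–(3) give

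$$\boxed{\begin{aligned}J^\mu[f]&\equiv\sum_{O,O'}\int H^\mu_{OO'}[f]\,OO'\\&=\sum_{\text{hard graphs}}\int\big(h^\mu f\big)\Big|_{p_i^-\to\hat E_i,\;p_j'^+\to\hat E'_j}\;\prod_i\Psi(p_i)\prod_j\Psi'(p'_j).\end{aligned}}\tag{10}$$

Equation (7) is applied to each leg separately. Inserting Eq. (10) in Eq. (2), we obtain

$$\boxed{W^{\mu\nu}=(2\pi)^4\sum\int\Big(H^\mu_{\bar O\bar O'}\big[\delta^4(K+\sigma q)\big]\Big)^*H^\nu_{OO'}[1]\;\Phi_{\bar OO}\,\Phi'_{\bar O'O'} .}\tag{11}$$

Now Taylor expand in the small variables, keeping the dependence of $f$ on the total transverse momentum exact. This gives $J=\sum_{n\ge0}J_n$, where $J_n$ has weight $n+2$. The product $J_{\bar n}^\dagger J_n$ is of twist $2+n+\bar n$.

Every leg has weight at least 1, and $h^\mu$ contributes no negative weight. Hence:

- $J_n$ has finitely many terms, each with at most $n+2$ good fields;
- their coefficients are polynomial in the transverse momenta and masses;
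- their denominators are products of partial sums $P^+$ and $P'^-$.

For given $O,O'$ and nonzero partial sums, the series for $H[e^{-iK\cdot x}]$ converges at small transverse momenta and masses. This is the collinear expansion to all twists.

**The on-shell form.** The hard parts, symmetrized in identical fields, are unique. Indeed, suppose two polynomials in good fields agree on all parton solutions. Evaluate a term of lowest degree in their difference on a solution with exactly that many partons. Only terms of that degree contribute, so its coefficient vanishes.

For any monomial $O_0$, define

$$\tilde O_0=\sum_\gamma\frac{v_\gamma\,O_k}{\prod_{j=1}^k(E_0-E_j)} .\tag{12}$$

In $\hat E\tilde O_0$, a history of length $k$ receives the extra factor $E_k+(E_0-E_k)$. Thus $\hat E\tilde O_0=E_0\tilde O_0$.

On a parton solution, each field of $O_0$ collects a subset of the partons. The resulting term oscillates in $x^+$ with their total on-shell energy. For generic momenta this equals $E_0$ only if each subset is a single parton. Therefore $\tilde O_0$ is just the product of the corresponding free amplitudes. A similar inversion occurs in the construction of MHV Lagrangians [17].

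The coefficients of the current in terms of free amplitudes are the on-shell tree form factors $F^\mu_{O_0O_0'}$. By uniqueness,

$$\boxed{H^\mu_{OO'}[f]=\sum_{\gamma,\gamma'}F^\mu_{O_0O_0'}\,f(K_0)\;\frac{v_\gamma}{\prod_{j\ge1}(E_0-E_j)}\;\frac{v_{\gamma'}}{\prod_{j\ge1}(E_0'-E_j')} .}\tag{13}$$

The sum runs over all histories ending in $O$ and $O'$. The momentum $K_0$ is the total on-shell momentum of $O_0O_0'$. Single terms in Eq. (13) have collinear poles, and Eq. (10) proves that all these poles cancel.

The following properties hold at every twist.

**(I) Electromagnetic gauge invariance.** Each form factor obeys $K_{0\mu}F^\mu=0$, so Eqs. (11) and (13) give $q_\mu W^{\mu\nu}=0$. Truncating at order $\lambda^n$ violates this only at order $\lambda^{n+1}$.

**(II) Universality and absence of pinches.** The coefficients in $J_n$ are the same rational functions for all three reactions. Only the sign $\sigma$ in the prescription and in the link differs.

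In Eq. (11), the $r$ momenta of an incoming sector are integrated at fixed $\sum_ip_i^+=X\ne0$, independently on the two sides of the cut. Consider the deformation

$$p_i^+\to p_i^+-i\sigma\epsilon\,(1-rp_i^+/X).\tag{14}$$

It preserves the sum. Wherever a partial sum $P_S^+$ vanishes, it gives that sum the imaginary part $-\sigma\epsilon|S|$, as Eq. (3) requires. No pole is therefore pinched, and the convolution with a smooth correlator exists.

In a fragmenting sector, the poles lie on the boundary of the support. There we must assume that the correlators vanish fast enough or are regulated.

**(III) Color.** The current is a singlet. It therefore pairs $O$ in an irreducible representation $R$ with $O'$ in $\bar R$. By Schur's lemma, Eq. (11) is a sum over $R$ of two separately color-traced correlators, divided by $\dim R$. Each has a staple link in its representation, closed at infinity [15]. Links of different hadrons are never entangled.

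Through twist 5, one of the two currents has $n\le1$ and so has a sector with a single field. Only triplets, antitriplets and octets can then occur.

**(IV) Odd and even twists.** For a term of $J_n$, let $b$ be its degree in plus momenta. Here $x^-$ counts $-1$ and each quark field of sector 1 counts $\frac12$. Define $b'$ likewise for sector 2.

Dimensional analysis gives $n+2+b+b'=3$. Boost invariance gives $b-b'=0$ for $J_\perp$ and $b-b'=\pm1$ for $J^\pm$. Also, $2b$ has the parity of the number $N$ of quark fields in sector 1. Hence $n+N$ is odd for $J_\perp$ and even for $J^\pm$.

The parity of $N$ is the same on both sides of the cut. So components of $W^{\mu\nu}$ with exactly one transverse index contain only odd twists, and all others only even twists. The corresponding pattern for one hadron was found through twist 4 in [5].

**(V) The one-hadron limit.** Replace hadron 2 by a free outgoing quark, so that its fragmentation function is a $\delta$-function. Only monomials $O'$ with one field then contribute. The remaining graphs in Eq. (10) are exactly those of $eN\to e+\text{jet}+X$. The agreement noticed at twist 3 in [1] therefore holds at all twists.

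## 5. Explicit Hard Parts

In this section $m=0$.

**(1) Up to three partons.** Let $u$, $\bar u'$ and $e$ be the on-shell wave functions with the given good components, where $e=e^at^a$ and $e^+=0$. Hats denote on-shell momenta. The two-parton hard part is $\bar u'\gamma^\mu u\,f(\hat p+\hat p')$, which is the kinematic series of [11].

Next take a quark $p_1$ and a gluon $p_2$ in sector 1. Define

$$s=(\hat p_1+\hat p_2)^2,\qquad \ell=\hat p_2+\hat p',\qquad K_1=\hat p_1+\hat p_2+\hat p',\qquad K_0=\hat k+\hat p',$$

where $\hat k$ has the plus and transverse components of $p_1+p_2$. The form factor is

$$F^\mu=\bar u'\Big[\frac{\not\!e\not\!\ell\,\gamma^\mu}{\ell^2}-\gamma^\mu\Big(\frac{\not\!\hat k}{s}+\frac{\gamma^+}{2k^+}\Big)\!\not\!e\Big]u_1 .$$

The $1/s$ term contains the on-shell spinor built from the second-order part of $\xi(k)$. The one-step history in Eq. (13) subtracts precisely this term, with $f(K_0)$. Hence

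$$H^\mu[f]=\bar u'\Big[\frac{\not\!e\not\!\ell\,\gamma^\mu}{\ell^2}-\frac{\gamma^\mu\gamma^+\!\not\!e}{2k^+}\Big]u_1\,f(K_1)-\bar u'\gamma^\mu\!\not\!\hat k\not\!e\,u_1\,\frac{f(K_1)-f(K_0)}{s}.\tag{15}$$

This is regular, because $K_1$ and $K_0$ differ only by $s/2k^+$ in the minus component. The $\gamma^+$ term is Qiu's special propagator [3].

For a gluon $p$ in sector 1 and a quark pair in sector 2, no subtraction arises. With $\ell_i=\hat p+\hat p_i'$,

$$H^\mu[f]=\bar u_1'\Big[\frac{\not\!e\not\!\ell_1\gamma^\mu}{\ell_1^2}-\frac{\gamma^\mu\!\not\!\ell_2\!\not\!e}{\ell_2^2}\Big]u_2'\;f(\hat p+\hat p_1'+\hat p_2').\tag{16}$$

Conjugation and exchange of the sectors give all other three-parton terms.

**(2) Twist 3 and the Cahn amplitude.** Write $v_{R,L}=(v^1\pm iv^2)/\sqrt2$. A right-handed quark $(\chi_1,\chi_2)$ and its conjugate $(\rho_1,\rho_2)$ obey

$$\pi^-\chi_1=\pi_L\chi_2,\quad\pi^+\chi_2=\pi_R\chi_1,\qquad\pi^-\rho_1=\pi_R\rho_2,\quad\pi^+\rho_2=\pi_L\rho_1,\tag{17}$$

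where $\pi\rho=i\partial\rho-\rho A$. The current is

$$(J_L,J^-,J^+,J_R)=\sqrt2\,(\rho_2\chi_1,\ \rho_2\chi_2,\ \rho_1\chi_1,\ \rho_1\chi_2).$$

Consider terms whose only quark fields are the good fields $\chi_1$ of sector 1 and $\rho_2'$ of sector 2. Mixed fields and all remaining $A^\pm$ have weight at least 2. The lowest term of each component is therefore

$$\begin{gathered}(J_L,J^-,J^+,J_R)\simeq\sqrt2\,(\rho_2'\chi_1,\ \rho_2'\hat\chi,\ \hat\rho\chi_1,\ \hat\rho\hat\chi),\\ \hat\chi=\frac1{i\partial^+}(i\partial_R+A_R+A_R')\chi_1,\qquad\hat\rho=\frac1{i\partial^-}\big[i\partial_R\rho_2'-\rho_2'(A_R+A_R')\big].\end{gathered}\tag{18}$$

In $J^\pm$, gluons occur only through the local products $A_R\chi_1$ and $\rho_2'A_R'$. Equation (17) trades these for bad quark components. Terms with both quark fields in one sector cannot interfere with $J_0$. We thus recover the known reduction of twist 3 to quark-quark correlators [4], for any spin.

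Without gluons, $J_R$ is proportional to $p_Rp_R'/(p^+p'^-)$, which is the amplitude behind the $\cos2\phi$ Cahn effect [18]. Equation (18) gives its completion with up to two gluons.

**(3) Any number of equal-helicity gluons.** Keep the terms with one $\chi_1$, one $\rho_2'$, and arbitrarily many $A_R$ and $A_L'$. These gluons have equal helicity, since the sectors move in opposite directions.

Let $R=(i\partial^+)^{-1}\pi_R$ contain the field of sector 1, and let $R'=(i\partial^-)^{-1}\pi_L$ contain that of sector 2. Define

$$\begin{aligned}U&=\sum_{k\ge0}w^kR^k1,& X&=\sum_{k\ge1}w^kX_k,& X_k&=R^{k-1}\chi_1,\\ U'&=\sum_{k\ge0}w^{-k}R'^k1,& Y&=\sum_{k\ge1}w^{-k}Y_k,& Y_k&=-R'^{k-1}\frac1{i\partial^-}\rho_2' .\end{aligned}\tag{19}$$

The series $U$ and $U'$ are Wilson lines along complex null directions, related to those of [19]. Form

$$M=UU'^{-1}=\sum_kM_kw^k,\qquad \mathcal M_{jl}=M_{j-l}\quad(j,l\ge1).$$

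The coefficient $M_k-\delta_{k0}$ has weight at least $\max(1,|k|)$. The Toeplitz matrix $\mathcal M$ is therefore invertible weight by weight.

To all twists, these terms of the current are given by

$$\boxed{T_k=\sum_{j,l\ge1}Y_j\,(\mathcal M^{-1})_{jl}\,X_{l+k},\qquad k=0,1,2,}\tag{20}$$

$$\begin{aligned}J_L&=\sqrt2\,(i\partial_LT_1-i\partial^-T_0),&J^-&=\sqrt2\,(i\partial_LT_2-i\partial^-T_1),\\ J^+&=\sqrt2\,(i\partial^+T_1-i\partial_RT_0),&J_R&=\sqrt2\,(i\partial^+T_2-i\partial_RT_1).\end{aligned}\tag{21}$$

Slow derivatives are evaluated with Eq. (6).

*Proof.* We use the Riemann–Hilbert method for self-dual fields [20]. Set $A_L=A_R'=0$. We may also set $g=0$ in Eq. (1), because the quark source produces only terms with four or more quark fields.

Introduce

$$L_1=\pi^+-w\pi_R,\qquad L_2=\pi_L-w\pi^-,$$

and let $l_a$ be their free versions. The condition $[L_1,L_2]=0$ for all $w$ is self-duality, which implies the Yang-Mills equation.

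With $A^+=A_L=0$, this condition gives $A^-=\partial_LA_R/\partial^+$ and an evolution equation for $A_R$. It thus produces a solution with the prescribed data on $x^+=0$. By the uniqueness of the evolution (6), the field of sector 1 is this self-dual solution. The same holds for sector 2.

Write $L_a$ and $L_a'$ for the operators of the two sectors. Then

$$L_aU=0,\qquad L_a'U'=0,\qquad L_a'Y=\rho_a',\qquad L_aX\ \text{contains only the power}\ w^1.\tag{22}$$

The statements for $L_1$ and $L_2'$ hold by construction. The others follow from commutativity.

- $L_1$ annihilates $L_2U$. Since $i\partial^+$ is invertible, the coefficients of $L_2U$ vanish successively from the lowest power.
- By Eq. (17), $L_2'$ annihilates $L_1'Y-\rho_1'$, and it also annihilates $L_1'U'$. Their coefficients vanish successively from the highest power.
- The $w^2$ coefficient of $L_2X$ vanishes by Eq. (17). Since $L_1L_2X=L_2L_1X$ has no power above $w^2$, all higher coefficients vanish too.

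Now factorize $M=G_-^{-1}G_+$, where $G_-=1+O(1/w)$ and $G_+$ has no negative powers. This is done recursively in the weight, by taking $G_--1$ to be the negative-power part of $-G_-(M-1)$. Then $G_-U=G_+U'$. Since $L_a=Ul_aU^{-1}$ and $L'_a=U'l_aU'^{-1}$,

$$\mathbf L_a\equiv G_-L_aG_-^{-1}=G_+L_a'G_+^{-1}.$$

The first form has no power above $w^1$, and the second has none below $w^0$. So the $\mathbf L_a$ are linear in $w$ and commute. They define a self-dual total field.

For the quark, let $\boldsymbol\chi_k$ be the coefficient of $w^k$ in $G_-X$. The series $\mathbf L_a(G_-X)=G_-L_aX$ has no $w^2$ term. This is precisely the first pair of equations (17) for $(\boldsymbol\chi_1,\boldsymbol\chi_2)$.

For the conjugate quark, put

$$y=\sum_{l\ge1}w^{-l}\sum_{j\ge1}Y_j(\mathcal M^{-1})_{jl} .$$

By the definition of $\mathcal M$, we have $yM=Y+y_+$, where $y_+$ has no negative powers. Consequently

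$$\boldsymbol\rho_a\equiv\mathbf L_a(yG_-^{-1})=(L_ay)\,G_-^{-1}=(\rho_a'+L_a'y_+)\,G_+^{-1}.\tag{23}$$

One form has no positive powers and the other has no negative powers. Thus $\boldsymbol\rho_a$ is independent of $w$. The identity $\mathbf L_1\boldsymbol\rho_2=\mathbf L_2\boldsymbol\rho_1$ is then the second pair of equations (17).

Without sector 2, we have $G_-=1$ and $y=0$. Without sector 1, we have $G_+=1$ and $X=y_+=0$. Our solution therefore has the required pure terms. By step (1) of Sec. 4, it gives the correct current.

Finally, $\boldsymbol\rho_a\boldsymbol\chi_k$ is the coefficient of $w^k$ in

$$(L_ay)X=l_a(yX)-y\,L_aX .$$

The last term has no positive powers. The coefficient of $w^k$ in $yX$ is $T_k$ for $k\ge0$. Taking $k=1,2$ gives Eq. (21). ∎

Exchange of the sectors, charge conjugation and parity give the other helicity assignments.

We give two checks. First, with $h=A_R/i\partial^+$ and $h'=A_L'/i\partial^-$, the expansion starts as

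$$T_0=Y_1X_1+(Y_2+Y_1h')X_2-Y_2hX_1+Y_1[h,h']X_1+\cdots,\tag{24}$$

where the commutator comes from the three-gluon vertex. The twist-4 term of $J_L$ with one $A_R$ is then

$$-\sqrt2\,\frac{p'_L+p_{2L}}{p'^-p_2^+}\,\rho_2'A_R\chi_1,$$

in agreement with Eq. (15). Its pole in $p_2^+$ shows that beyond twist 3 the gluon no longer enters only through the local product $A_R\chi_1$.

Second, insert a parton solution with one gluon in sector 1. Put $z_i=p_{iR}/p_i^+$ and $z'=p_L'/p'^-$. Summing the geometric series in Eq. (20) gives, in terms of free amplitudes,

$$T_k=-\frac{\rho_2'A_R\chi_1\;z_1^k}{p'^-p_2^+\,(z_1-z_2)(1-z'z_2)} .$$

This has the Parke–Taylor denominator of the known MHV form factor.

## 6. Summary and Outlook

At leading order in pQCD, the collinear expansion applies to all three two-hadron reactions at every twist. The hadronic tensor is Eq. (11). Its hard parts are the finite sums (10) or (13), and Eqs. (15), (16) and (20) evaluate infinite families of them explicitly. For the remaining terms with four or more partons, we have the general formulae but no shorter form.

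The correlators used here are unsubtracted. Radiative corrections give them ultraviolet and rapidity divergences, and bring in soft regions that lie outside our analysis. Their treatment beyond twist 3 remains open. Equation (11) supplies the Born term that such a treatment must reproduce.
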